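\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\p}{\partial}
\newcommand{\cM}{\mathring{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\og}{\overline{g}}
\newcommand{\tz}{\widetilde{z}}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[A Short Proof of Stability for the X-Ray Transform]{A Short Proof of Stability for the X-Ray Transform on Simple Asymptotically Hyperbolic Manifolds}
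\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof of Eptaminitakis's theorem that the normal operator of the geodesic X-ray transform on a simple asymptotically hyperbolic manifold is injective and stable on weighted Sobolev spaces. The parametrix is given by a single explicit formula, and neither the 0-calculus nor boundary expansions of elements of the nullspace are needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the recovery of a function $f$ on an asymptotically hyperbolic manifold from its integrals
\[
If(\gamma)=\int_{\R} f(\gamma(t))\,dt
\]
over complete unit speed geodesics $\gamma$. On compact simple manifolds, injectivity of the X-ray transform $I$ goes back to Mukhometov (\cite{Muk77}), and Stefanov and Uhlmann (\cite{SU04}) derived stability from the ellipticity of the normal operator $I^*I$. The corresponding estimate in the asymptotically hyperbolic setting is due to Eptaminitakis (\cite{Ept22}). Our purpose is to prove it, in its full range, by simpler means.

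Let $M^{n+1}$, $n\geq 1$, be a compact connected manifold with boundary, with interior $\cM$ and boundary defining function $x$. A metric $g$ on $\cM$ is \emph{asymptotically hyperbolic (AH)} if $\og=x^2g$ extends to a smooth metric on $M$ and $|dx|_{\og}=1$ on $\p M$. Following Graham, Guillarmou, Stefanov and Uhlmann (\cite{GGSU19}), we call it \emph{simple} if every geodesic leaves every compact set in both time directions and no non-trivial Jacobi field tends to $0$ at both ends of a geodesic. Positive curvature is allowed. The normal operator is
\[
\calN_g f(z)=I^*If(z)=\int_{S_z\cM} If(\gamma_{z,v})\,d\mu_g(v),
\]
where $\gamma_{z,v}$ is the geodesic with initial data $(z,v)$ and $d\mu_g$ is the surface measure of the unit sphere. For an integer $k\geq0$, the space $H_0^k=H_0^k(M,dV_g)$ consists of the functions that stay in $L^2=L^2(M,dV_g)$ after applying up to $k$ smooth vector fields vanishing on $\p M$. The spaces $H_0^s$, $s\geq 0$, are obtained by interpolation. We prove the following.

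\begin{theorem}[{\cite[Theorem 1]{Ept22}}]\label{thm:main}
Let $(\cM^{n+1},g)$, $n\geq 1$, be a simple AH manifold. For every $\delta>-n/2$, both $I$ and $\calN_g$ are injective on $x^\delta L^2$. For $|\delta|<n/2$ and $s\geq 0$ there is a constant $C$ such that
\begin{equation}\label{eq:main}
\|u\|_{x^\delta H_0^s}\leq C\|\calN_g u\|_{x^\delta H_0^{s+1}},\qquad u\in x^\delta H_0^s.
\end{equation}
\end{theorem}

\noindent The proof also shows that the left side of \eqref{eq:main} is finite as soon as the right side is finite and $u\in x^{\delta'}L^2$ for some $\delta'>-n/2$. Theorem \ref{thm:main} has recently been used in \cite{EG26} to prove surjectivity of $I^*$.

The proof in \cite{Ept22} has three parts. First, the behavior of the distance function on a blow-up of $M^2$ is used to place $\calN_g$ in the large 0-calculus of Mazzeo and Melrose (\cite{MM87}, \cite{Maz91}). A parametrix is built there in two stages, using the inversion formula of Berenstein and Casadio Tarabusi (\cite{BC91}) on hyperbolic space. Second, a Mellin transform argument shows that elements of the nullspace are polyhomogeneous. Third, the boundary determination of \cite{GGSU19} is adapted to show that they vanish to infinite order, so that the injectivity theorem of \cite{GGSU19} applies.

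We keep the scheme of \cite{SU04} and \cite{Ept22}, in which a parametrix is combined with injectivity, and we keep the idea of \cite{Ept22} that the hyperbolic inverse governs the behavior at infinity. Our parametrix is the hyperbolic inversion formula itself, written with the distance function $\rho$ and the non-negative Laplacian $\Delta_g$ of $g$. Let $\omega$ be the volume of $\mathbb{S}^{n-1}$ and set
\begin{equation}\label{eq:T}
T_gf(z)=\int_{\cM}\tau(\rho(z,\tz))f(\tz)\,dV_g(\tz),\qquad
\tau(r)=\int_r^\infty\frac{dt}{\sinh^{n+1}t},\qquad c_n=\frac{n}{2\pi^2\omega^2}.
\end{equation}
The argument then runs as follows.
\begin{enumerate}
\item The operator $K=\Id-c_n\Delta_gT_g\calN_g$ is compact on every space in \eqref{eq:main}. The reasons are that it has order $-1$, that it vanishes on hyperbolic space, and that distant points contribute little by Schur's test.
\item Hence $\Id-K$ has index zero on all these spaces, and a dimension count shows that its nullspace is the same in each. In particular, elements of $\ker\calN_g$ lie in $x^{1/4}H_0^s$ for all $s$.
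\item This small amount of decay suffices for injectivity. If $If=0$, the transport equation can be solved by integrating either forward or backward, with the same result. We differentiate the forward integral in stable directions and the backward one in unstable directions, so growing Jacobi fields never appear, and the Pestov argument applies at once.
\end{enumerate}
Steps (2) and (3) replace the second and third parts of the original proof, including the injectivity theorem of \cite{GGSU19}. Apart from textbook material, the only inputs are the basic geometric facts (G1)--(G4) listed in Section \ref{sec:flow}.

Several of the techniques are borrowed. The comparison with hyperbolic space near a boundary point and the use of Schur's test follow Lee's treatment of differential operators (\cite{Lee06}). The forward and backward differentiation comes from the regularity theory of the Liv\v{s}ic equation (\cite{LMM86}). The energy identity is that of Mukhometov and Pestov (\cite{Muk77}, \cite{PS88}), combined with the index form as in \cite{PSU15}. A related injectivity result for $C^1$ functions, under non-positive curvature and a stronger pointwise decay assumption, is \cite[Theorem 1.1]{LRS18}.

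Section \ref{sec:flow} contains the estimates on Jacobi fields and on the distance function, and Section \ref{sec:mapping} the mapping properties of $\calN_g$ and $T_g$. We verify the hyperbolic inversion formula in Section \ref{sec:model} and carry out step (3) in Section \ref{sec:injectivity}. Steps (1) and (2) and the proof of Theorem \ref{thm:main} are in Section \ref{sec:parametrix}.

\section{Jacobi Fields and the Distance Function}\label{sec:flow}

From now on $(\cM,g)$ is a simple AH manifold, and norms and covariant derivatives are those of $g$. We write $\varphi_t$ for the geodesic flow on $S\cM$, $X$ for its generator and $d\lambda=dV_g\,d\mu_g$ for the Liouville measure. Functions on $\cM$ are also viewed as functions on $S\cM$, and for $F$ on $S\cM$ we put $IF=\int_\R F\circ\varphi_t\,dt$.

A change of $x$ replaces the norms in Theorem \ref{thm:main} by equivalent ones. We take a geodesic boundary defining function, for which $|dx|_{\og}=1$ near $\p M$, and level it off to a constant away from $\p M$, so that
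\begin{equation}\label{eq:logx}
|d\log x|_g=|dx|_{\og}\leq 1\quad\text{on }\cM.
\end{equation}
We use the following known facts.
\begin{itemize}
\item[(G1)] The sectional curvatures tend to $-1$ at $\p M$, the curvature tensor and all its covariant derivatives are bounded, and $|\nabla^kx|\leq C_kx$ (see \cite{Lee06}).
\item[(G2)] $\cM$ is simply connected and has no conjugate points, so each $\exp_z$ is a diffeomorphism (\cite{GGSU19}, using \cite{Kni18}).
\item[(G3)] Locally uniformly in $\theta\in S\cM$, one has $x(\gamma_\theta(t))\leq Ce^{-|t|}$, and in a collar $[0,\varepsilon)_x\times\p M$ the ends $t\to\pm\infty$ of $\gamma_\theta$ are graphs $y=y_\pm(x,\theta)$, with $y_\pm$ smooth in $(x,\theta)$ down to $x=0$. This follows from \cite[Lemmas 2.1 and 2.3]{GGSU19}, by which $x^{-1}X$ extends smoothly to the boundary of the b-cosphere bundle and is transversal to it.
\item[(G4)] (Santal\'o's formula, \cite[Lemma 3.6]{GGSU19}.) The space $\calG$ of oriented geodesics carries a smooth measure such that $\int_{S\cM}F\,d\lambda=\int_\calG IF$ whenever $F\geq 0$ is measurable or $F\in L^1$.
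\end{itemize}

By (G1) and (G2), $g$ has bounded geometry and infinite injectivity radius. Thus in normal coordinates on balls of any fixed radius, the coefficients of $g$ and $g^{-1}$ and all their derivatives are bounded uniformly in the center (see \cite[Appendix 1]{Shu92}).

Write the Jacobi equation as $Y''+\calR Y=0$. Since $\calR$ is bounded, Taylor's formula shows that on any interval of length $\ell$ a Jacobi field satisfies
\begin{equation}\label{eq:taylor}
\max|Y'|\leq C_\ell\max|Y|.
\end{equation}
By (G2) and density, every normal field $V\in H^1(\R)$ along a geodesic satisfies
\begin{equation}\label{eq:index}
\Ind(V):=\int_\R\big(|V'|^2-\langle\calR V,V\rangle\big)\,dt\geq 0.
\end{equation}

The next two lemmas express the hyperbolicity of the geodesic flow, which was established in \cite{GGSU19}. We prove the form we need by a compactness argument in the spirit of Eberlein (\cite{Ebe73}).

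\begin{lemma}\label{lm:jacobi}
Let $0<a<1$ and let $Y$ be a normal Jacobi field along a unit speed geodesic.
\begin{enumerate}
\item[(i)] If $|Y|=O(e^{a|t|})$ at one end of the geodesic, then $Y$ and $Y'$ decay exponentially at that end.
\item[(ii)] With $C$ depending only on $a$ and $g$,
\[
|Y(t)|\leq C\big(e^{-a(t-t_-)}|Y(t_-)|+e^{-a(t_+-t)}|Y(t_+)|\big),\qquad t_-\leq t\leq t_+.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $b\in(a,1)$ and a compact set $M_0\subset\cM$ outside which the curvature is at most $-b^2$. Outside $M_0$ we have $|Y|''\geq b^2|Y|$ wherever $Y\neq0$. For large $t_0$ the maximum principle therefore gives
\[
|Y(t)|\leq e^{-b(t-t_0)}|Y(t_0)|+e^{-b(t_1-t)}|Y(t_1)|,\qquad t_0\leq t\leq t_1.
\]
Letting $t_1\to\infty$ and using \eqref{eq:taylor} proves (i) at $+\infty$. The other end is symmetric.

Let $B(t)$ be the expression in parentheses in (ii). Then $B''=a^2B$, $|B'|\leq aB$ and $|Y(t_\pm)|\leq B(t_\pm)$. By (G2), $B>0$ unless $Y$ vanishes on the interval. If (ii) fails, there are fields $Y_j$ along geodesics $\gamma_j$ and intervals $[t^j_-,t^j_+]$ with $\max|Y_j|/B_j\to\infty$. For large $j$ the maximum is interior. Shift time and rescale so that it is attained at $0$ and $|Y_j(0)|=1$. Then $B_j(0)\to0$ and, on the interval,
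\begin{equation}\label{eq:blowup}
|Y_j(t)|\leq B_j(t)/B_j(0)\leq e^{a|t|},\qquad |Y_j(t^j_\pm)|\leq B_j(0)e^{a|t^j_\pm|}.
\end{equation}
The first inequality is an equality at $0$, so $|Y_j|''(0)\leq a^2$ and hence $\gamma_j(0)\in M_0$. The lengths $t^j_+-t^j_-$ are bounded below, since otherwise \eqref{eq:blowup} and $|Y_j''|\leq C|Y_j|$ would force $Y_j(0)\to0$ along a subsequence. So $Y_j'(0)$ is bounded, by \eqref{eq:taylor}.

Along a subsequence, $\gamma_j$ converges, $Y_j$ converges to a Jacobi field $Y\neq0$, and $t^j_\pm\to t_\pm$ with $-\infty\leq t_-<t_+\leq\infty$. By \eqref{eq:blowup} and (i), $Y$ vanishes at each finite endpoint and decays exponentially at each infinite one. Let $V=Y$ on $(t_-,t_+)$ and $V=0$ elsewhere. Then $V\in H^1(\R)$, and integration by parts gives $\Ind(V)=0$. By \eqref{eq:index}, $V$ minimizes the index form, so it solves the Jacobi equation on all of $\R$. It is non-trivial and tends to $0$ at both ends, which contradicts simplicity.
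\end{proof}

Through variations of geodesics, we identify $T_\theta S\cM$ with the direct sum of $\R X$ and the $2n$-dimensional space of normal Jacobi fields along $\gamma_\theta$.

\begin{lemma}\label{lm:splitting}
The bundle of normal Jacobi fields is a direct sum $E_+\oplus E_-$ of smooth subbundles such that the components of $Y=Y_++Y_-$ satisfy, uniformly in $\theta$,
\[
|Y_\pm(\pm t)|\leq Ce^{-t/2}\big(|Y(0)|+|Y'(0)|\big),\qquad t\geq0.
\]
\end{lemma}

\begin{proof}
Let $E_\pm$ consist of the normal Jacobi fields annihilated by the differential of the endpoint map $\theta\mapsto y_\pm(0,\theta)\in\p M$. Each fiber has dimension at least $n$. Suppose that $Y\in E_\pm$ is tangent to a curve $\theta_s$. On the corresponding end of the geodesic, $Y$ is the normal component of the vector $(0,\p_sy_\pm(x,\theta_s)|_{s=0})$. This vector has $\og$-length $O(x)$ by (G3), so $|Y|$ is bounded on that end, and it decays there by Lemma \ref{lm:jacobi}(i). Simplicity gives $E_+\cap E_-=0$. Thus both have constant rank $n$, and they are smooth and complementary.

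Sending one endpoint to infinity in Lemma \ref{lm:jacobi}(ii) gives
\[
|Y_\pm(t_0\pm t)|\leq Ce^{-t/2}|Y_\pm(t_0)|,\qquad t_0\in\R,\ t\geq0.
\]
It remains to bound $|Y_\pm(0)|$. Fix $\ell>0$ with $Ce^{-\ell/2}\leq\frac12$. Then
\[
|Y_\pm(0)|\leq\tfrac12|Y_\pm(\mp \ell)|\leq\tfrac12|Y(\mp \ell)|+\tfrac14|Y_\mp(0)|.
\]
Adding these, we get $|Y_+(0)|+|Y_-(0)|\leq|Y(\ell)|+|Y(-\ell)|\leq C(|Y(0)|+|Y'(0)|)$.
\end{proof}

Define $J$ by writing $dV_g=J(z,\exp_z(rv))\,dr\,d\mu_g(v)$ in polar coordinates at $z$. Then
\begin{equation}\label{eq:kernel}
\calN_gf(z)=\int_{\cM}\frac{2f(\tz)}{J(z,\tz)}\,dV_g(\tz),\qquad
\int_{\cM}(\calN_gf_1)f_2\,dV_g=\int_\calG If_1\,If_2
\end{equation}
whenever the integrals converge absolutely. The second formula follows from (G4), and it shows that $J$ is symmetric. By bounded geometry, $\rho^2$ and $(J/\rho^n)^{\pm1}$ are smooth with bounded derivatives on each set $\{\rho\leq R\}$, and $J/\rho^n=1$ on the diagonal. The following lemma is all we need at large distances.

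\begin{lemma}\label{lm:distance}
Let $0<a<1$ and $k\geq1$. On $\{\rho\geq1\}\subset\cM^2$ one has
\[
J^{-1}\leq C_ae^{-na\rho},\qquad |\nabla_z^k\rho|+|\nabla_z^k\log J|\leq C_k.
\]
\end{lemma}

\begin{proof}
Fix $\tz$, regard $\rho$ and $J$ as functions of $z$, and let $\nu=\nabla\rho$. In this proof ``bounded'' means bounded on $\{\rho\geq1\}$ independently of $\tz$. Let $\gamma$ be the geodesic with $\gamma(0)=\tz$ and $\gamma(r)=z$, where $r\geq1$. Each vector at $z$ orthogonal to $\nu$ is $Y(r)$ for a unique normal Jacobi field with $Y(0)=0$. It satisfies $Y'=\nabla_Y\nu$ and, by Lemma \ref{lm:jacobi},
\begin{equation}\label{eq:contract}
|Y(t)|\leq Ce^{-a(r-t)}|Y(r)|,\qquad 0\leq t\leq r.
\end{equation}
The map $Y(r)\mapsto Y(1)$ has Jacobian $J(\gamma(1))/J(\gamma(r))$, which gives the bound on $J^{-1}$. Also $|Y'(r)|\leq C|Y(r)|$ by \eqref{eq:taylor}, so $\nabla^2\rho$ is bounded.

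For the higher derivatives we use the following observation.
\begin{itemize}
\item[$(*)$] A covariant $k$-tensor $S$, $k\geq1$, is bounded provided that its values on $\{\rho=1\}$, its contraction with $\nu$ in each slot, and its Lie derivative $\calL_\nu S$ are bounded.
\end{itemize}
Indeed, it is enough to evaluate $S$ on fields $Y_1,\dots,Y_k$ as above with $|Y_i(r)|=1$. By \eqref{eq:contract},
\[
\frac{d}{dt}S(Y_1,\dots,Y_k)=(\calL_\nu S)(Y_1,\dots,Y_k)=O(e^{-ka(r-t)}),
\]
and $(*)$ follows by integrating over $[1,r]$.

We apply $(*)$ inductively to the equations
\[
\langle\nabla\rho,\nabla\rho\rangle=1,\qquad \langle\nabla\rho,\nabla\log J\rangle=\tr\nabla^2\rho .
\]
Let $k\geq3$, assume that $\nabla^j\rho$ is bounded for $1\leq j<k$, and put $S=\nabla^k\rho$. By the Ricci identity and (G1), $S$ and $\nabla S$ are symmetric up to bounded terms. Differentiating the first equation $k-1$ times shows that the contractions of $S$ with $\nu$ are bounded. When it is differentiated $k$ times, the only terms not known to be bounded are those in which one factor receives at least $k-1$ of the derivatives. Up to bounded terms, their sum is twice
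\[
\nabla_\nu S+\sum_{i=1}^kS(\,\cdot\,,\dots,\nabla_{(\cdot)}\nu,\dots,\cdot\,)=\calL_\nu S,
\]
where $\nabla\nu$ acts in the $i$-th slot. So $\calL_\nu S$ is bounded, and by $(*)$ so is $S$. Now that all derivatives of $\rho$ are bounded, the same two differentiations of the second equation bound $S=\nabla^k\log J$, by induction on $k\geq1$.
\end{proof}

\section{Mapping Properties}\label{sec:mapping}

In this section we split $\calN_g$ and $T_g$ into a pseudodifferential part and a small smoothing remainder. We first recall some standard facts.

For integer $k$, the norm of $x^\delta H_0^k$ is equivalent to $\sum_{j\leq k}\|x^{-\delta}\nabla^ju\|_{L^2}$, and $C_c^\infty(\cM)$ is dense (\cite[Chapter 3]{Lee06}). Sobolev's inequality on unit balls shows that
\begin{equation}\label{eq:sobolev}
u\in x^\delta H_0^k\ \text{ for all }k\quad\Longrightarrow\quad u\in C^\infty(\cM)\ \text{ and }\ |u|+|du|\leq Cx^\delta.
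\end{equation}

Let $\Psi^m$ be the class of uniform pseudodifferential operators of order $m$ (\cite{Kor91}, \cite{Shu92}). Their kernels are supported in $\{\rho\leq R\}$ for some $R$, and in normal coordinates on balls of fixed radius their symbols obey the usual $S^m_{1,0}$ estimates uniformly in the center. They compose, and have principal symbols, as on a compact manifold. An element of $\Psi^m$ maps $x^\delta H_0^s$ to $x^\delta H_0^{s-m}$, with norm controlled by $R$ and finitely many symbol seminorms. The weight plays no role here, because $x$ is comparable to a constant on balls of fixed radius.

Elements of $\Psi^{-1}$ have integral kernels that are $O(\rho^{-n})$. Conversely, a compactly supported kernel $\kappa(z,Z)$, with $Z=\tz-z$ in a chart, such that
\begin{equation}\label{eq:cz}
|\p_z^{\alpha}\p_Z^{\alpha'}\kappa|\leq C_{\alpha\alpha'}|Z|^{m-n-1-|\alpha'|}\qquad\text{for some }m>0
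\end{equation}
has a symbol of order $-m$, with seminorms controlled by the $C_{\alpha\alpha'}$. This is seen by splitting the Fourier integral at $|Z|=|\xi|^{-1}$; compare \cite[Chapter VI]{Ste93}.

The remainders are handled by Schur's test.

\begin{lemma}\label{lm:schur}
If $b>n/2+|\delta|$, the operator with kernel $e^{-b\rho}$ is bounded on $x^\delta L^2$.
\end{lemma}

\begin{proof}
Write $x=x(z)$ and $\tx=x(\tz)$. By \eqref{eq:logx}, $(\tx/x)^{\pm1}\leq e^\rho$, so we may assume $\delta=0$. Along the geodesic from $z$ to $\tz$, \eqref{eq:logx} also gives $x(\gamma(t))\leq\min(xe^t,\tx e^{\rho-t})$. Its $\og$-length is therefore at most $2(x\tx e^\rho)^{1/2}$, and
\[
D:=\operatorname{dist}_{\og}(z,\tz)+x+\tx\leq4(x\tx e^\rho)^{1/2}.
\]
For fixed $z$ and small $r$, the set $\{\tz:D\leq r\}$ lies in a coordinate box of side $O(r)$ resting on $\p M$. As $b>n/2$, the integral of $\tx^{\,b-n/2-1}dV_{\og}$ over this set is $O(r^{b+n/2})$, and the same bound is trivial for other $r$. Summing over the shells $2^jx\leq D<2^{j+1}x$ gives
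\[
\int e^{-b\rho}\,\tx^{\,n/2}\,dV_g(\tz)\leq Cx^b\int\frac{\tx^{\,b-n/2-1}}{D^{2b}}\,dV_{\og}(\tz)\leq Cx^b\sum_{j\geq0}(2^jx)^{n/2-b}\leq Cx^{n/2}.
\]
The kernel is symmetric, so Schur's test applies with the function $x^{n/2}$.
\end{proof}

Fix $\chi\in C^\infty(\R;[0,1])$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $R\geq1$, let $\calN_{g,R}$ and $T_{g,R}$ be obtained by multiplying the kernels in \eqref{eq:kernel} and \eqref{eq:T} by $\chi(\rho-R)$.

\begin{proposition}\label{prop:mapping}
Let $|\delta|<n/2$ and $s\geq0$.
\begin{enumerate}
\item[(i)] $\calN_{g,R}$ and $T_{g,R}$ belong to $\Psi^{-1}$, with principal symbols $2\pi\omega|\xi|^{-1}$ and $\frac{\pi\omega}{n}|\xi|^{-1}$.
\item[(ii)] $\calN_g-\calN_{g,R}$ and $T_g-T_{g,R}$ are bounded from $x^\delta L^2$ to $x^\delta H_0^s$, with norms tending to $0$ as $R\to\infty$.
\end{enumerate}
In particular, $\calN_g$ and $T_g$ are bounded from $x^\delta H_0^s$ to $x^\delta H_0^{s+1}$.
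\end{proposition}

\begin{proof}
Part (i) is a local computation, as in \cite{SU04}. In a chart, $\rho^2$ is smooth and equals $|Z|_{g(z)}^2+O(|Z|^3)$, and $\rho^n/J$ is smooth and equals $1$ at $Z=0$. The $k$-th derivative of $\tau(r)-r^{-n}/n$ is $O(r^{1-n-k})$ as $r\to0$. So the two kernels satisfy \eqref{eq:cz} with $m=1$. They agree with $2|Z|_{g(z)}^{-n}$ and $\frac1n|Z|_{g(z)}^{-n}$ up to errors satisfying \eqref{eq:cz} with $m=2$. All constants are uniform by bounded geometry. Finally, the Fourier transform of $|Z|^{-n}$ on $\R^{n+1}$ is $\pi\omega|\xi|^{-1}$.

For (ii), choose $n/2+|\delta|<b<b'<n$. On $[1,\infty)$, $\tau$ and its derivatives are $O(e^{-(n+1)r})$. By Lemma \ref{lm:distance}, for each $k\geq0$ the $k$-th covariant derivative in $z$ of either remainder kernel is bounded by
\[
C_ke^{-b'\rho}\mathbf{1}_{\{\rho\geq R\}}\leq C_ke^{-(b'-b)R}e^{-b\rho}.
\]
Now apply Lemma \ref{lm:schur}.
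\end{proof}

The kernel of $\calN_g$ is positive. Hence for $u\in x^\delta L^2$, $\delta>-n/2$, Proposition \ref{prop:mapping} and Fatou's lemma give $\calN_g|u|\in L^2_{\mathrm{loc}}$. So $Iu$ converges absolutely on almost every geodesic, and $I:x^\delta L^2\to L^1_{\mathrm{loc}}(S\cM)$ is continuous. The integral formulas for $I$ and $\calN_g$ therefore agree with their extensions by continuity from $C_c^\infty(\cM)$, and $Iu=0$ implies $\calN_gu=0$.

\section{The Hyperbolic Model}\label{sec:model}

Let $\Hy=\{(x,y)\in(0,\infty)\times\R^n\}$ with the metric $h=x^{-2}(dx^2+|dy|^2)$, for which $J=\sinh^n\rho$. Section \ref{sec:mapping} applies unchanged to $(\Hy,h)$ with the height $x$ as the weight. Indeed, Lemma \ref{lm:distance} does not involve $x$, and the height satisfies \eqref{eq:logx}, the bounds $|\nabla^kx|\leq C_kx$, and the volume bound used in Lemma \ref{lm:schur}.

The following is the inversion formula of \cite{BC91}. For $n=1$ it appears there with the same kernel $\tau(r)=\coth r-1$. For $n\geq2$ the inverse is factored differently there, so we include a proof.

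\begin{proposition}\label{prop:model}
For $|\delta|<n/2$ one has $c_n\Delta_hT_h\calN_h=\Id$ on $x^\delta L^2(\Hy,dV_h)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:mapping} and density we may take $\delta=0$. The Fourier--Helgason transform (\cite[Chapter III]{Hel94}) turns $\Delta_h$, and every operator whose kernel is a compactly supported integrable function of $\rho$, into multiplication by its eigenvalue on $x^\sigma$, $\sigma\in n/2+i\R$. Letting $R\to\infty$ in Proposition \ref{prop:mapping}, the same holds for $\calN_h$ and $T_h$, since the integrals below converge absolutely. We have $\Delta_hx^\sigma=\sigma(n-\sigma)x^\sigma$, and we compute the other two eigenvalues at $o=(1,0)$.

For $\operatorname{Re}\sigma>0$ let
\[
\beta(\sigma)=\int_\R\frac{dt}{\cosh^\sigma t}=\int_0^\pi\sin^{\sigma-1}\vartheta\,d\vartheta=\frac{\sqrt\pi\,\Gamma(\sigma/2)}{\Gamma((\sigma+1)/2)},
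\]
so that $\sigma\beta(\sigma)\beta(\sigma+1)=2\pi$. On a geodesic through $o$ at angle $\vartheta$ to the vertical, $x=(\sin\vartheta\cosh(t-t_0))^{-1}$ for some $t_0$. Integrating in $t$ and over the sphere gives
\[
\calN_hx^\sigma(o)=\omega\,\beta(\sigma)\beta(n-\sigma).
\]
By \eqref{eq:kernel}, with $r=|y|$ and $\cosh\rho=(1+x^2+r^2)/(2x)$, this says
\begin{equation}\label{eq:beta}
\int_0^\infty\!\!\int_0^\infty\frac{x^{\sigma-n-1}r^{n-1}}{\sinh^n\rho}\,dr\,dx=\frac12\beta(\sigma)\beta(n-\sigma).
\end{equation}
Now $\p_r\tau(\rho)=-(r/x)\sinh^{-n-2}\rho$. Integrate by parts in $r$, and then use \eqref{eq:beta} with $(n+2,\sigma+1)$ in place of $(n,\sigma)$:
\[
T_hx^\sigma(o)=\frac{\omega}{n}\int_0^\infty\!\!\int_0^\infty\frac{x^{\sigma-n-2}r^{n+1}}{\sinh^{n+2}\rho}\,dr\,dx=\frac{\omega}{2n}\beta(\sigma+1)\beta(n-\sigma+1).
\]
The product of the three eigenvalues is $(2\pi)^2\omega^2/(2n)=1/c_n$.
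\end{proof}

\section{Injectivity for Functions of Finite Energy}\label{sec:injectivity}

We return to $(\cM,g)$ and prove injectivity for the class of functions that the parametrix will provide.

\begin{proposition}\label{prop:injectivity}
Let $f\in C^\infty(\cM)\cap H_0^1$ satisfy $|f|+|df|\leq Cx^\varepsilon$ for some $\varepsilon>0$. If $\calN_gf=0$, then $f=0$.
\end{proposition}

\begin{proof}
We may take $f$ real. Since $\calN_g|f|\in L^2$, \eqref{eq:kernel} gives $\int_\calG(If)^2=0$. By (G3), $If$ is continuous, so it vanishes identically. Thus
\begin{equation}\label{eq:u}
u(\theta):=\int_0^\infty f(\gamma_\theta(t))\,dt=-\int_{-\infty}^0f(\gamma_\theta(t))\,dt
\end{equation}
is a continuous function on $S\cM$ with $Xu=-f$.

We first show that $u\in C^1$. By Lemma \ref{lm:splitting}, the first integral in \eqref{eq:u} may be differentiated along any smooth section of $E_+$, and the second along any smooth section of $E_-$, because the differentiated integrals converge locally uniformly. So $u$ has continuous derivatives along a smooth local frame, and $u\in C^1(S\cM)$. For a normal Jacobi field $Y$ we get
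\[
du(Y)=\int_0^\infty df(Y_+(t))\,dt-\int_{-\infty}^0df(Y_-(t))\,dt.
\]
At $\theta=(z,v)$ write $du(Y)=\langle p,Y(0)\rangle+\langle w,Y'(0)\rangle$ with $p,w\perp v$. Thus $w$ is the gradient of $u$ along the sphere $S_z\cM$. By Lemma \ref{lm:splitting},
\[
|p|+|w|\leq C\int_\R e^{-|t|/2}\,|df|\circ\varphi_t\,dt.
\]
The function $|df|$ is square integrable on $S\cM$, and also on each orbit by (G3). The flow preserves $d\lambda$, so by Minkowski's inequality $p$ and $w$ have both properties too.

Next we work on one geodesic. Differentiating $u\circ\varphi_t-u=-\int_0^tf\circ\varphi_{t'}\,dt'$ in the direction $Y$ shows that $\langle p,Y\rangle+\langle w,Y'\rangle$ has $t$-derivative $-df(Y)$. This holds for every normal Jacobi field. Hence $p$ and $w$ are $C^1$ in $t$, with $p+w'=0$ and $p'-\calR w=-(\nabla f)^\perp$, where $\perp$ denotes the component normal to the geodesic. So $w\in H^1(\R)$ and
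\[
w''+\calR w=(\nabla f)^\perp.
\]
Integrating by parts and using \eqref{eq:index} and $Xu=-f$, we obtain
\begin{equation}\label{eq:orbit}
\int_\R\langle\nabla f,w\rangle\,dt=-\Ind(w)\leq0,\qquad \int_\R u\,Xf\,dt=\int_\R f^2\,dt.
\end{equation}

Finally we work on one sphere $S_z\cM$. There $Xf=\langle\nabla f,v\rangle$ is an eigenfunction of the spherical Laplacian with eigenvalue $n$, and its gradient is $(\nabla f)^\perp$. Therefore
\begin{equation}\label{eq:sphere}
\int_{S_z\cM}\langle\nabla f,w\rangle\,d\mu_g=n\int_{S_z\cM}u\,Xf\,d\mu_g.
\end{equation}
Both integrands lie in $L^1(S\cM)$. For the first this is because $w\in L^2$. For the second it is because $|u|\leq I|f|$ and $\int_{\cM}|df|\,\calN_g|f|\,dV_g<\infty$. Now (G4), \eqref{eq:orbit} and \eqref{eq:sphere} give
\[
n\int_{S\cM}f^2\,d\lambda=n\int_{S\cM}u\,Xf\,d\lambda=\int_{S\cM}\langle\nabla f,w\rangle\,d\lambda\leq0.\qedhere
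\]
\end{proof}

\section{The Parametrix and the Stability Estimate}\label{sec:parametrix}

We now show that the formula of Proposition \ref{prop:model} holds on $(\cM,g)$ up to a compact error.

\begin{proposition}\label{prop:parametrix}
For $|\delta|<n/2$ and $s\geq0$, the operator $K=\Id-c_n\Delta_gT_g\calN_g$ is compact on $x^\delta H_0^s$.
\end{proposition}

\begin{proof}
Let $K_R=\Id-c_n\Delta_gT_{g,R}\calN_{g,R}$. By Proposition \ref{prop:mapping}(i), its principal symbol of order $0$ vanishes, so $K_R\in\Psi^{-1}$. By Proposition \ref{prop:mapping}(ii),
\[
K_R-K=c_n\Delta_g(T_g-T_{g,R})\calN_g+c_n\Delta_gT_{g,R}(\calN_g-\calN_{g,R})
\]
maps $x^\delta L^2$ to every $x^\delta H_0^k$, with norm tending to $0$ as $R\to\infty$. Hence $K$ is bounded from $x^\delta H_0^s$ to $x^\delta H_0^{s+1}$. In view of the interpolation inequality
\[
\|Ku\|_{x^\delta H_0^s}\leq C\|Ku\|_{x^\delta L^2}^{1/(s+1)}\|Ku\|_{x^\delta H_0^{s+1}}^{s/(s+1)},
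\]
it suffices to prove compactness on $x^\delta L^2$. All operator norms below refer to that space.

Let $K_R^h$ be the analog of $K_R$ on $(\Hy,h)$. By the same convergence and Proposition \ref{prop:model}, $\|K_R^h\|\to0$. Given $\varepsilon>0$, fix $R$ such that
\[
\|K-K_R\|<\varepsilon,\qquad\|K_R^h\|<\varepsilon.
\]

We claim that every $q\in\p M$ has a neighborhood $U$ in $M$ with $\|\mathbf{1}_UK_R\mathbf{1}_U\|<2\varepsilon$. Complete $x$ to coordinates $(x,y)$ centered at $q$ in which $\og(q)$ is Euclidean, and view the half balls $U_\eta=\{x>0,\ x^2+|y|^2<\eta^2\}$ as subsets of both $\cM$ and $\Hy$. On functions supported in $U_\eta$, the operators $K_R$ and $K_R^h$ depend only on the metrics within distance $2R+3$ of $U_\eta$. By \eqref{eq:logx}, this region lies in $U_{C\eta}$, with $C$ depending on $R$. There $\og_{ij}-\delta_{ij}$ and all its derivatives with respect to $x\p_x$ and $x\p_y$ are $O(\eta)$.

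Move any point of $U_\eta$ to $(1,0)$ by a horizontal translation and a dilation, which are isometries of $h$. Then $g\to h$ in $C^\infty$ on compact subsets of $\Hy$ as $\eta\to0$, uniformly in the chosen point. So the exponential maps converge in $C^\infty$, and with them $\rho^2$ and $J/\rho^n$. It follows that on the region in question the kernels of $\calN_{g,R}-\calN_{h,R}$ and $T_{g,R}-T_{h,R}$ satisfy \eqref{eq:cz} with $m=1$ and constants tending to $0$. The coefficients of $\Delta_g-\Delta_h$ also tend to $0$, and $dV_g/dV_h\to1$. Hence $\|\mathbf{1}_{U_\eta}(K_R-K_R^h)\mathbf{1}_{U_\eta}\|\to0$, which proves the claim.

Choose finitely many real $\psi_j\in C^\infty(M)$, each supported in such a neighborhood, with $\sum\psi_j^2\leq1$ on $M$ and equality near $\p M$. Write
\[
K_R=\sum_j\psi_jK_R\psi_j+L.
\]
The sum has norm at most $2\varepsilon$, because
\[
\sum_j|\langle K_R\psi_ju_1,\psi_ju_2\rangle|\leq2\varepsilon\sum_j\|\psi_ju_1\|\,\|\psi_ju_2\|\leq2\varepsilon\|u_1\|\,\|u_2\|.
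\]
The kernel of $K_R$ is $O(\rho^{-n})$ and is supported in $\{\rho\leq2R+2\}$. The kernel of $L$ is obtained by multiplying it by $1-\sum_j\psi_j(z)\psi_j(\tz)$, which is $O(x(z))$ on that set since $|d\psi_j|=O(x)$. Schur's test gives $\|\mathbf{1}_{\{x<\eta\}}L\|=O(\eta)$. On the other hand, $L$ maps $x^\delta L^2$ boundedly to $x^\delta H_0^1$, so $\mathbf{1}_{\{x\geq\eta\}}L$ is compact by Rellich's theorem. Thus $L$ is compact. Since $\|K-L\|\leq3\varepsilon$ and $\varepsilon$ was arbitrary, $K$ is compact.
\end{proof}

Both regularity and decay will come from the following classical consequence of the Fredholm alternative.

\begin{lemma}\label{lm:functional}
Let $\calX\subset\calY$ be a continuous dense inclusion of Banach spaces. Let $K$ be a compact operator on $\calY$ that restricts to a compact operator on $\calX$. If $u\in\calY$ and $u-Ku\in\calX$, then $u\in\calX$.
\end{lemma}

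\begin{proof}
Let $P=\Id-K$. There are injections
\[
\ker P|_\calX\to\ker P|_\calY,\qquad (P\calY)^\perp\to(P\calX)^\perp,
\]
where the second is restriction of functionals and is injective by density. On each space, the nullspace of $P$ and the annihilator of its range have the same finite dimension. So both maps are bijective. If $Pu\in\calX$, it is therefore annihilated by $(P\calX)^\perp$. As $P\calX$ is closed in $\calX$, we have $Pu=Pu'$ for some $u'\in\calX$. Then $u-u'\in\ker P|_\calY\subset\calX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $|\delta|<n/2$ and $s\geq0$. By Proposition \ref{prop:mapping}, $Q=c_n\Delta_gT_g$ is bounded from $x^\delta H_0^{s+1}$ to $x^\delta H_0^s$, and $Q\calN_g=\Id-K$. Suppose that $u\in x^{\delta'}L^2$ for some $\delta'>-n/2$ and that $\calN_gu\in x^\delta H_0^{s+1}$. Decreasing $\delta'$, we may assume $\delta'\leq\delta$. Then $u-Ku\in x^\delta H_0^s$, so Proposition \ref{prop:parametrix} and Lemma \ref{lm:functional}, with $\calX=x^\delta H_0^s$ and $\calY=x^{\delta'}L^2$, show that $u\in x^\delta H_0^s$.

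In particular, if $u\in x^{\delta'}L^2$ and $\calN_gu=0$, then $u\in x^{1/4}H_0^s$ for every $s$, because $1/4<n/2$. By \eqref{eq:sobolev} and Proposition \ref{prop:injectivity}, $u=0$. Since $Iu=0$ implies $\calN_gu=0$, both operators are injective on $x^{\delta'}L^2$ for all $\delta'>-n/2$.

If \eqref{eq:main} were false, there would be unit vectors $u_j\in x^\delta H_0^s$ with $\calN_gu_j\to0$ in $x^\delta H_0^{s+1}$. As $K$ is compact, a subsequence of $u_j=Q\calN_gu_j+Ku_j$ would converge in $x^\delta H_0^s$. Its limit would be a unit vector annihilated by $\calN_g$, contradicting injectivity.
\end{proof}

\end{document}
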